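# The exact minimax width of Huber-robust confidence sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Ramdas constructed a confidence sequence for the mean of a distribution with variance at most $\sigma^2$, observed under $\varepsilon$-contamination in total variation. For $\varepsilon\le1/7$ they proved that its width is at most $28\sigma\sqrt\varepsilon$ with high probability, against a lower bound of $\sigma\sqrt\varepsilon$. We close this gap for all $\varepsilon<1/2$ and also determine the second-order term. The optimal width is
$$2\sigma\sqrt{\frac{2\varepsilon}{1-2\varepsilon}}+\left(\frac{\sigma\sqrt{1-\varepsilon}}{2(1-2\varepsilon)^{3/2}}+o(1)\right)\sqrt{\frac{\log\log t}{t}},$$
where the second constant is optimal in the limsup sense. We prove the analogous result under a $p$-th moment bound for every $p>1$. For $p=2$ we also find the sharp finite-sample trade-off between contamination, confidence and sample size in closed form. It is attained by an explicit M-estimator.

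## 1. Setting and previous results

Fix known $p>1$, $\sigma>0$, $\varepsilon\in(0,1/2)$ and $\alpha\in(0,1)$. Call a pair $(\mu,Q)$ *feasible* if some law $P$ on $\mathbb R$ satisfies
$$\mathbb E_PX=\mu,\qquad \mathbb E_P|X-\mu|^p\le\sigma^p,\qquad \mathrm{TV}(P,Q)\le\varepsilon .$$
The data $X_1,X_2,\dots$ are i.i.d. from $Q$. A *robust confidence sequence* (RCS) is a sequence of intervals $\mathrm{CI}_t(X_1,\dots,X_t)$ such that
$$\mathbb P_Q(\mu\in \mathrm{CI}_t\text{ for all }t)\ge1-\alpha\quad\text{for every feasible }(\mu,Q).$$
For $\delta\in[0,1)$, a number $w_t$ is a *$\delta$-width bound* at time $t$ if $\mathbb P_Q(\operatorname{diam}\mathrm{CI}_t\le w_t)\ge1-\delta$ for every feasible $(\mu,Q)$. It is a *sure* width bound if the inequality $\operatorname{diam}\mathrm{CI}_t\le w_t$ holds for all data.

The best previous results that I know of are the following.

* **Sequential, with contamination.** For $p=2$, $\varepsilon\le1/7$ and $t>4\varepsilon^{-1}\log(4/\alpha\delta)$, Wang and Ramdas [1, Theorem 2] obtain the $\delta$-width bound $28\sigma\sqrt\varepsilon$. Their lower bound is $\sigma\sqrt\varepsilon$. For $1<p<2$, $\varepsilon\le\frac{p-1}{7p}$ and $t\ge\varepsilon^{-1}\log(4/\alpha\delta)$ they obtain $\frac{14p}{p-1}\sigma\varepsilon^{1-1/p}$.
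* **Fixed sample size, with contamination.** Trimmed means and M-estimators are minimax up to constant factors [2, 3, 4], even under adversarial replacement of data points.
* **Infinite sample size.** For $p=2$ the optimal estimation error is $(1+O(\varepsilon))\sigma\sqrt{2\varepsilon}$; see Gupta, Hopkins and Price [5]. The exact value $\sigma\sqrt{2\varepsilon/(1-2\varepsilon)}$ follows from Nishiyama's total variation inequality [6]. I do not claim this population value as new.
* **No contamination.** Going beyond Catoni [7], van Parys and Zwart [8] show that the optimal error exponent over a symmetric moment class is a two-point Hellinger exponent, attained by an M-estimator. For $p=2$ and error $\sigma R$, it is $\frac12\log(1+R^2)$.

## 2. New results

### Finite samples

For $h\ge0$ define
$$V(h)=\begin{cases}\varepsilon+\big(\sqrt\varepsilon+\sqrt{1-e^{-h}}\big)^2,& e^{-h}\ge1-\varepsilon,\\[2pt] 1+4\varepsilon-\dfrac{e^{-2h}}{1-\varepsilon},& e^{-h}<1-\varepsilon,\end{cases}
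\qquad R(h)=\sqrt{\frac{V(h)}{1-V(h)}},$$
with $R(h)=\infty$ if $V(h)\ge1$. The function $V$ is continuous and strictly increasing. It has $V(0)=2\varepsilon$, and its two branches meet at the value $5\varepsilon$.

**Theorem 1.** Let $p=2$.

**(a)** For each $h>0$ with $V(h)<1$, the M-estimator $\hat\mu_t$ defined in Section 3 satisfies, for all feasible $(\mu,Q)$ and all real $n>0$,
$$\mathbb P_Q\big(\exists t\ge n:\ |\hat\mu_t-\mu|>\sigma R(h)\big)\le2e^{-nh}.$$

**(b)** There is an explicit RCS with sure width bound $2\sigma R(h_t)$ at every time $t$, where
$$h_t=e^{1/\max(1,\log t)}\ \frac{\log(2/\alpha)+2\log(2+\log^2t)}{t}.$$

**(c)** Suppose an interval based on $n$ observations has coverage $1-\alpha$ for all feasible pairs and has $\delta$-width bound $w$. Let $h>0$ and $D=\sqrt{n(2h+h^2)}$.

1. If $nh+D<\log\frac1{2\alpha+\delta}$, then $w\ge2\sigma R(h)$.
2. If $V(h)<1$ and $nh+\frac{D}{\sqrt{1-\delta}}<\log\frac{1-\delta}{2\alpha}$, then $w\ge2\sigma\sqrt{V(h)}$.

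Setting $\varepsilon=0$ in the formula for $R$ recovers the exponent of [8].

**Corollary.** Let $p=2$ and $\ell=\log(2/\alpha)$. Let $w_n^*$ be the infimum, over all RCSs, of the $\delta$-width bounds at time $n$.

1. If $\varepsilon\le1/7$, there is an RCS with sure width bound $4.93\,\sigma\sqrt\varepsilon$ for all $t\ge4\ell/\varepsilon$.
2. If $\delta\le\alpha$ and $\sqrt{3\ell}+2<\ell\le n$, then
$$2\sigma R\Big(\frac{\ell-\sqrt{3\ell}-2}{n}\Big)\le w_n^*\le2\sigma R\Big(\frac\ell n\Big).$$
3. Fix any $\delta<1$. As $\ell\to\infty$, $\varepsilon\to0$ and $h=\ell/n\to0$,
$$w_n^*=(2+o(1))\,\sigma\sqrt{\Psi(h)},\qquad \Psi(h)=\begin{cases}2\varepsilon+2\sqrt{\varepsilon h}+h,&h\le\varepsilon,\\ 3\varepsilon+2h,&h\ge\varepsilon.\end{cases}$$

Part 1 replaces the constant 28 of [1] by 4.93, from an earlier time and with no failure probability for the width. Parts 2 and 3 show that the function $R$ is sharp.

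### The exact second-order term

For $\tau\in(0,1)$ and $t\ge3$ let
$$r_p(\tau)=\big[(1-\tau)+\tau^{1-p}(1-\tau)^p\big]^{-1/p},\qquad \kappa_t=\sqrt{\frac{\log\log t}{t}}.$$
The function $r_p$ is smooth with positive derivative. Put
$$r=r_p(2\varepsilon),\qquad c=r_p'(2\varepsilon),\qquad K=c\sqrt{2\varepsilon(1-\varepsilon)}.$$

**Theorem 2.** Let $p>1$ and $0<\varepsilon<1/2$.

**(a)** For every $\alpha\in(0,1)$ there is an RCS with sure width bounds
$$w_t=2\sigma r+\sigma(K+o(1))\kappa_t .$$

**(b)** If $2\alpha+\delta<1$, every sequence of $\delta$-width bounds of every RCS satisfies $w_t\ge2\sigma r$ for all $t$, and
$$\limsup_{t\to\infty}\frac{w_t-2\sigma r}{\sigma\kappa_t}\ge K .$$

For $p=2$ we have $r_2(\tau)=\sqrt{\tau/(1-\tau)}$, which gives the formula in the abstract. For general $p$, $2r\sim2^{2-1/p}\varepsilon^{1-1/p}$ as $\varepsilon\to0$. This constant stays bounded as $p\downarrow1$, whereas $14p/(p-1)$ diverges.

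Theorem 2(a) does not follow from the usual union bound over epochs. Even the ideal value $h=\kappa_t^2$ in Theorem 1 gives the second-order constant $4c\sqrt\varepsilon$, which exceeds $2\sqrt2\,K$. The gain comes from letting each candidate pair $(\mu,Q)$ spend its error probability at its own time scale.

Theorem 2(a) is asymptotic in $t$, and I make no claim about the computational cost of its construction. The intervals of Theorem 1 need only one-dimensional root finding. Intersecting the two sequences, each at level $\alpha/2$, gives a single RCS with both guarantees.

**Conventions.** By scaling, take $\sigma=1$ in all proofs. Write $Qf=\int f\,dQ$. We repeatedly use
$$|Pf-Qf|\le \mathrm{TV}(P,Q)\,(\sup f-\inf f).\tag{1}$$

## 3. Proof of Theorem 1

The upper bound combines Catoni's quadratic majorants [7], Huber's clipping [9], and the use of (1) in a supermartingale [1]. Matching such a bound with a Hellinger lower bound follows the approach of [8]. The new ingredients are the optimal score and the least favourable pair under contamination.

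Fix $h>0$ with $v=V(h)<1$. Put $\rho=e^{-h}$, $R=R(h)$ and $L=(v(1-v))^{-1/2}$, so that $R=vL$. Define $A$ and $B$ as follows. The last column is the definition of $V$, solved for $\rho$.

| Case | $A$ | $B$ | $\rho$ |
|---|---|---|---|
| I: $v\le5\varepsilon$ | $\sqrt{\varepsilon/(v-\varepsilon)}\in[\frac12,1)$ | $1-A$ | $1-v+2\sqrt{\varepsilon(v-\varepsilon)}$ |
| II: $v>5\varepsilon$ | $\frac12\sqrt{\frac{1+4\varepsilon-v}{1-\varepsilon}}\in(0,\frac12)$ | $\frac1{4A}$ | $2A(1-\varepsilon)$ |

### The estimator

Let $\psi(x)$ be $\operatorname{arsinh}(2Bx/L)$, clipped to the interval $[\log A,-\log A]$. It is odd, continuous and nondecreasing. Let $\hat\mu_t$ be the smallest zero of $m\mapsto\sum_{i\le t}\psi(X_i-m)$.

**Lemma 3.** If $(\mu,Q)$ is feasible, then $\mathbb E_Qe^{\psi(X-\mu-R)}\le\rho$.

*Proof.* Put $y=2Bx/L$ and
$$q(x)=A+B(1+x/L)^2=A+B+y+\frac{y^2}{4B}.$$
In Case I, $q\ge y+1+y^2/2$. In Case II, $q=y+A(1+y^2)+\frac1{4A}$. In both cases the AM–GM inequality gives $q\ge y+\sqrt{1+y^2}=e^{\operatorname{arsinh}y}$. Also $q\ge A$, so $e^\psi\le q$.

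If $P$ has mean $\mu$ and variance at most 1, then
$$\mathbb E_P\,q(X-\mu-R)\le A+B\big((1-v)^2+v(1-v)\big)=A+B(1-v).$$
Since $A\le e^\psi\le1/A$, inequality (1) gives
$$\mathbb E_Qe^{\psi(X-\mu-R)}\le A+B(1-v)+\varepsilon(1/A-A).$$
In Case I the right side is $1-v+A(v-\varepsilon)+\varepsilon/A=\rho$. In Case II it is $A(1-\varepsilon)+\frac{1+4\varepsilon-v}{4A}=\rho$. ∎

**Proof of (a).** By Lemma 3,
$$M_t=\rho^{-t}\exp\sum_{i\le t}\psi(X_i-\mu-R)$$
is a nonnegative supermartingale with $M_0=1$. If $t\ge n$ and $\hat\mu_t>\mu+R$, the sum is nonnegative, so $M_t\ge\rho^{-n}$. By Ville's inequality, the probability that this ever happens is at most $\rho^n$. Since $\psi$ is odd, the same supermartingale for the data $-X_i$ handles $\hat\mu_t<\mu-R$. ∎

**Proof of (b).** We use a union bound over epochs, as in [10]. For $k\ge0$ let $n_k=e^{\sqrt k}$. For $n_k\le t<n_{k+1}$, report $\hat\mu_t\pm R(h)$ with
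$$h=n_k^{-1}\log\big(2(k+1)(k+2)/\alpha\big),$$
or report $\mathbb R$ if $V(h)\ge1$. By (a), the total error probability is at most $\sum_k\frac{\alpha}{(k+1)(k+2)}=\alpha$.

In epoch $k$ we have $k\le\log^2t$ and $t/n_k\le e^{1/\sqrt{k+1}}\le e^{1/\max(1,\log t)}$. Hence $h\le h_t$. ∎

### The least favourable pair

Let $\pi=\varepsilon(1+A^{-2})$. Let $z_0=0$ in Case I and $z_0=\sqrt{1-4A^2}$ in Case II. In both cases, substitution gives
$$(1-\pi)(1-z_0^2)=1-v,\qquad \frac{2\varepsilon}A+(1-\pi)\sqrt{1-z_0^2}=\rho,\qquad \rho\le\sqrt{1-z_0^2}.\tag2$$
In particular $\varepsilon<\pi<1$. Define
$$P_+=\pi\delta_1+(1-\pi)\Big(\frac{1+z_0}2\delta_{z_0}+\frac{1-z_0}2\delta_{-z_0}\Big),\qquad Q_+=P_++\varepsilon(\delta_{-1}-\delta_1),$$
and let $P_-,Q_-$ be their reflections. By the first identity in (2), $P_\pm$ has mean $\pm v$ and second moment $v$, hence variance $v(1-v)$. By the second identity,
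$$Q_*(\{z\})=\rho^{-1}\sqrt{Q_+(\{z\})Q_-(\{z\})}$$
defines a symmetric probability law. Its variance is at most $v$, because
$$\mathbb E_{Q_*}(1-X^2)=(1-v)\sqrt{1-z_0^2}\,/\rho\ge1-v.$$

Let $\varphi=\frac12\log(dQ_+/dQ_-)$. Then $\varphi$ is odd and $dQ_\pm/dQ_*=\rho e^{\pm\varphi}$. Therefore $Q_*\varphi=0$ and $Q_*\cosh\varphi=e^h$.

The function $x\mapsto\cosh\sqrt x$ is convex, so $\cosh\sqrt{Q_*\varphi^2}\le e^h$. Comparing derivatives shows that $\log\cosh x\ge\sqrt{1+x^2}-1$. Hence $Q_*\varphi^2\le2h+h^2$. With $S=\sum_{i\le n}\varphi(X_i)$ we obtain
$$\frac{dQ_\pm^n}{dQ_*^n}=e^{-nh\pm S},\qquad \mathbb E_{Q_*}S^2\le D^2.\tag3$$
Dilating all the laws by a common factor preserves (3).

**Proof of (c1).** Dilate by $L$, so that $(\pm R,Q_\pm)$ are feasible. Suppose $w<2R$, and let $E$ be the event that the interval misses $-R$. Then $Q_-^n(E)\le\alpha$ and $Q_+^n(E^c)\le\alpha+\delta$. By (3) and Jensen's inequality,
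$$2\alpha+\delta\ge e^{-nh}\,\mathbb E_{Q_*}e^{-|S|}\ge e^{-nh-D}.$$
This contradicts the hypothesis. If $V(h)\ge1$, apply the result to smaller values $h'$ with $V(h')\uparrow1$. ∎

**Proof of (c2).** Dilate by $v^{-1/2}$ instead. Now $(\pm\sqrt v,Q_\pm)$ and $(0,Q_*)$ are all feasible. Suppose $w<2\sqrt v$, and let $E$ be the event that the interval misses at least one of $\pm\sqrt v$. Then $Q_*^n(E)\ge1-\delta$, so $\mathbb E_{Q_*}[|S|\mid E]\le D/\sqrt{1-\delta}$. Adding the two miscoverage probabilities gives
$$2\alpha\ge e^{-nh}\,\mathbb E_{Q_*}\big[e^{-|S|}1_E\big]\ge(1-\delta)\,e^{-nh-D/\sqrt{1-\delta}},$$
which contradicts the hypothesis. ∎

**Proof of the Corollary.** By (a), reporting $\mathbb R$ before time $\ell/h$ and $\hat\mu_t\pm R(h)$ from then on is an RCS. This gives $w_n^*\le 2R(\ell/n)$.

1. Take $h=\varepsilon/4$. Then $V(h)\le13\varepsilon/4\le13/28$, so $2R(h)\le\sqrt{364\varepsilon/15}<4.93\sqrt\varepsilon$.
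2. Take $nh=\ell-\sqrt{3\ell}-2$ in (c1). Then $h\le1$ and $D\le\sqrt{3\ell}$, so $nh+D\le\ell-2<\log\frac1{3\alpha}$.
3. For large $\ell$, (c2) applies with $h'=(\ell-\ell^{2/3})/n\sim h$. Taylor expansion gives $R(h)^2\sim V(h)\sim\Psi(h)\sim\Psi(h')\sim V(h')$. ∎

## 4. Nearly extremal pairs

From now on $p>1$ is arbitrary. Write $F_Q$ for the distribution function of $Q$, and let $d(Q,Q')=\sup|F_Q-F_{Q'}|$. In this section, constants in $O(\cdot)$ depend only on $p$, $\varepsilon$ and the fixed test function involved.

**Lemma 4.** If $(\mu_\pm,Q_\pm)$ are feasible and $\tau=2\varepsilon+d(Q_+,Q_-)<1$, then $\mu_+-\mu_-\le2r_p(\tau)$.

*Proof.* Let $P_\pm$ witness feasibility, with quantile functions $G_\pm$. Since $d(P_+,P_-)\le\tau$, we have $G_+(u)\le G_-(u+\tau)$ for $0<u<1-\tau$.

If $G_\pm-\mu_\pm$ has average $y$ on a set of measure $1-\tau$, it has average $-y(1-\tau)/\tau$ on the complement. Jensen's inequality and the moment bound then give $|y|\le r_p(\tau)$. Therefore
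$$\mu_+-r_p(\tau)\le\frac1{1-\tau}\int_0^{1-\tau}G_+\le\frac1{1-\tau}\int_\tau^1G_-\le\mu_-+r_p(\tau).\qquad∎$$

### The extremal law and a dual function

The law $(1-\tau)\delta_0+\tau\delta_{r_p(\tau)/\tau}$ has mean $r_p(\tau)$ and $p$-th absolute central moment 1. Put
$$b=\frac r{2\varepsilon}>r,\qquad P^\circ=(1-2\varepsilon)\delta_0+2\varepsilon\delta_b,\qquad Q^\circ=\varepsilon\delta_{-b}+(1-2\varepsilon)\delta_0+\varepsilon\delta_b .$$
Both $(r,Q^\circ)$ and $(-r,Q^\circ)$ are feasible, as witnessed by $P^\circ$ and its reflection. Define
$$\Gamma(z)=|z-r|^p-(b-r)^p-p(b-r)^{p-1}(z-b),\qquad \omega(z)=1-\frac{\Gamma(z)}{\Gamma(0)}.$$
The function $\omega$ is $C^1$ and strictly concave, and it tends to $-\infty$ in both directions. Away from $z=r$ it is smooth with $\omega''<0$. It has $\omega(0)=0$ and its unique maximum is $\omega(b)=1$. Consequently $\gamma:=\omega'(0)>0$ and $\omega(-b)<-1$.

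Now $\omega$ is an affine function minus a positive multiple of $|z-r|^p$, and $P^\circ\omega=2\varepsilon$. Hence
$$P\omega\ge2\varepsilon\quad\text{whenever }\mathbb E_PX=r\text{ and }\mathbb E_P|X-r|^p\le1,\tag4$$
with equality when the moment equals 1.

Apply the equality case to the two-point law above, shifted to have mean $r$:
$$(1-\tau)\,\omega\big(r-r_p(\tau)\big)+\tau\,\omega\big(r-r_p(\tau)+r_p(\tau)/\tau\big)=2\varepsilon.$$
Differentiating at $\tau=2\varepsilon$ and using $\omega'(b)=0$ gives
$$(1-2\varepsilon)\gamma c=1.\tag5$$

For $0<a<-\omega(-b)$ let
$$g_a(z)=\max\{\omega(\min(z,b)),-a\}.$$
This function is nondecreasing from $-a$ to 1 and dominates $\omega$. Its derivative is bounded and supported in $[-b,b]$. By (1) and (4),
$$(r,N)\text{ feasible}\quad\Longrightarrow\quad Ng_a\ge(1-a)\varepsilon=Q^\circ g_a.\tag6$$

### Distance to the extremal law

Fix a smooth odd function $\chi$ with $\chi(z)=z$ for $|z|\le b/4$ and $\chi(z)=0$ for $|z|\ge b/2$. Let $\theta(z)=\min\{1,\operatorname{dist}(z,\{-b,0,b\})^2\}$. For a law $N$ define
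$$x(N)=N(-\infty,-b/2)-\varepsilon,\qquad y(N)=N(b/2,\infty)-\varepsilon,$$
$$s(N)=N\theta+|x(N)|+|y(N)|+|N\chi| .$$
The quantity $s(N)$ is invariant under reflection.

Call $f$ *regular* if it is Lipschitz, its derivative has compact support, and

* $f(z)=f(0)+f'(0)z+O(z^2)$ near $0$;
* $f(z)=f(\pm b)+O((z\mp b)^2)$ near $\pm b$.

The functions $\chi$ and $g_a$ are regular.

**Lemma 5.** For regular $f$, all laws $N,N'$ and all $u\in\mathbb R$,
$$Nf-N'f=\int f'(z)\,\big(F_{N'}(z)-F_N(z)\big)\,dz,\tag7$$
$$Nf-Q^\circ f=(f(-b)-f(0))\,x(N)+(f(b)-f(0))\,y(N)+f'(0)\,N\chi+O(N\theta),\tag8$$
$$\int f(z-u)\,dN(z)=Q^\circ f-(1-2\varepsilon)f'(0)\,u+O\big(s(N)+u^2\big).\tag9$$
Moreover, for each $\zeta\in(0,b/2)$ there is $C_\zeta$ such that
$$|F_N(z)-F_{Q^\circ}(z)|\le C_\zeta\,s(N)\qquad\text{for }\zeta\le|z|\le b-\zeta.\tag{10}$$

*Proof.* Identity (7) is integration by parts. For (8) and (9), use the pointwise expansions
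$$f(z)=f(0)+(f(-b)-f(0))1_{z<-b/2}+(f(b)-f(0))1_{z>b/2}+f'(0)\chi(z)+O(\theta(z)),$$
$$f(z-u)=f(z)-uf'(0)1_{|z|\le b/2}+O(\theta(z)+u^2).$$
They hold by regularity when $z$ is near $\{-b,0,b\}$ and $u$ is small. In the remaining cases they hold because $f$ is bounded and $\theta(z)$ or $|u|$ is bounded below.

Integrating the first expansion gives (8). Integrating the second, and using (8) and $N[-b/2,b/2]=1-2\varepsilon-x(N)-y(N)$, gives (9).

Finally, Markov's inequality bounds $N\{\zeta\le|z|\le b-\zeta\}$ by $N\theta/\min(1,\zeta^2)$. With the definitions of $x(N)$ and $y(N)$, this gives (10). ∎

Let $Q^{[m]}$ denote the law of $X-m$ when $X\sim Q$. Attach two *scales* to each feasible pair:
$$s_+(\mu,Q)=s\big(Q^{[\mu-r]}\big),\qquad s_-(\mu,Q)=s\big(Q^{[\mu+r]}\big).$$

**Lemma 6 (stability).** Let $(\mu_\pm,Q_\pm)$ be feasible, with $d=d(Q_+,Q_-)\le\frac12-\varepsilon$ and $u=\mu_+-\mu_--2r\ge0$. Then $u$, $s_+(\mu_+,Q_+)$ and $s_-(\mu_-,Q_-)$ are all $O(d)$.

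*Proof.* Lemma 4 gives $u=O(d)$. Put $N_+=Q_+^{[\mu_+-r]}$ and $N_-=Q_-^{[\mu_-+r]}$, so that $(\pm r,N_\pm)$ are feasible. The two shifts differ by $u$. Hence (7) and the Lipschitz property give
$$N_+f-N_-f=O(d)\quad\text{for each regular }f.\tag{11}$$

*Step 1: concentration near the three atoms.* Let $g=\max(\omega,-1)$ and $\tilde g(z)=-g(-z)$. Both are regular. By (1), (4) and reflection, $N_+g\ge0\ge N_-\tilde g$. Also
$$\tilde g(z)-g(z)=\min\{-\omega(z)-\omega(-z),\ 1-\omega(z),\ 1-\omega(-z),\ 2\}.$$
This function is continuous, is positive off $\{-b,0,b\}$, and equals 2 for large $|z|$. It vanishes to exactly second order at $-b,0,b$, because $\omega''(0)<0$ and $\omega''(b)<0$. It therefore dominates a positive multiple of $\theta$.

By (11), $0\le N_+g\le N_+\tilde g\le O(d)$. It follows that
$$N_+\theta=O(d),\qquad N_+g=O(d).$$

*Step 2: the masses.* Write $x=x(N_+)$, $y=y(N_+)$ and $m=N_+\chi$. Apply (8) to $g$, and then to $g_a$ using (6). This gives
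$$-x+y+\gamma m=O(d),\qquad -ax+y+\gamma m\ge-O(d).\tag{12}$$
Subtracting, $(1-a)x\ge-O(d)$. Taking $a=1/2$ and then one fixed $a\in(1,-\omega(-b))$ shows $x=O(d)$.

By reflection, $N_-\theta=O(d)$ and $y(N_-)=O(d)$. Choose a regular $f$ that equals 1 near $b$ and vanishes near $0$ and $-b$. Then (8) and (11) give $y=y(N_-)+O(d)=O(d)$. The first relation in (12) now gives $m=O(d)$.

Thus $s(N_+)=O(d)$. By reflection, $s(N_-)=O(d)$. ∎

## 5. Proof of Theorem 2(a)

### Two confidence bands

Let $\hat Q_t$ be the empirical law and $\hat F_t$ its distribution function.

**Lemma 7.** There are a deterministic time $t_1$ and a deterministic sequence $\eta_t\to0$ with the following property. For every $Q$, with probability at least $1-\alpha/2$, for all $t\ge t_1$,
$$|\hat F_t(z)-F_Q(z)|\le\Big(\sqrt{2F_Q(z)(1-F_Q(z))}+\eta_t\Big)\kappa_t\quad\text{for all }z.\tag{13}$$

*Proof.* Let $\hat G_t$ be the empirical distribution function of i.i.d. uniform variables on $[0,1]$. Finkelstein's theorem [11] states that the sequence of functions $(\hat G_t(u)-u)/(\sqrt2\kappa_t)$ is almost surely relatively compact in the uniform norm. Its limit points are the absolutely continuous $f$ with $f(0)=f(1)=0$ and $\int f'^2\le1$.

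For such $f$, Cauchy–Schwarz gives $|f(u)|=|\int f'\,(1_{[0,u]}-u)|\le\sqrt{u(1-u)}$. Therefore
$$Y_t=\sup_u\Big(|\hat G_t(u)-u|/\kappa_t-\sqrt{2u(1-u)}\Big)_+\to0\quad\text{almost surely}.$$
Choose $3\le t_1<t_2<\cdots$ with $\mathbb P(\sup_{t\ge t_j}Y_t>1/j)\le\alpha2^{-j-1}$. Put $\eta_t=1/j$ for $t_j\le t<t_{j+1}$. The quantile representation $\hat F_t=\hat G_t\circ F_Q$ gives the result for every $Q$. ∎

**Lemma 8.** Fix $Q$ and a number $s\ge0$. With probability at least $1-\alpha/4$, for all $t$,
$$s\ge t^{-1/2}\quad\Longrightarrow\quad d(\hat Q_t,Q)^2\le\frac{20}\alpha\cdot\frac s{\sqrt t}.\tag{14}$$

*Proof.* We may assume $s>0$. For each $z$, $\hat F_t(z)-F_Q(z)$ is a reverse martingale in the exchangeable filtration. Hence $d(\hat Q_t,Q)^2$ is a reverse submartingale (compare [12]).

The Dvoretzky–Kiefer–Wolfowitz–Massart inequality [13] states that $\mathbb P(d(\hat Q_t,Q)>x)\le2e^{-2tx^2}$. It gives $\mathbb E\,d(\hat Q_t,Q)^2\le1/t$. By Doob's inequality,
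$$\mathbb P\Big(\sup_{t\ge n}d(\hat Q_t,Q)^2>x\Big)\le\frac1{nx}\qquad(n,x>0).$$
On the block $2^k\le ts^2<2^{k+1}$, apply this with $n=2^k/s^2$ and $x=(20/\alpha)s^22^{-(k+1)/2}$. The total failure probability is at most $\frac\alpha{20}\sum_{k\ge0}2^{(1-k)/2}<\frac\alpha4$. ∎

### Construction and coverage

At time $t\ge t_1$, *accept* a feasible pair $(\mu,Q)$ if it satisfies (13), and satisfies (14) for both $s=s_+(\mu,Q)$ and $s=s_-(\mu,Q)$. Let $C_t$ be the set of all $\mu$ that occur in an accepted pair.

The two scales of the true pair are deterministic numbers. By Lemmas 7 and 8, the true mean therefore lies in $C_t$ for all $t\ge t_1$ with probability at least $1-\alpha$.

### Width

Write $\kappa=\kappa_t$. All estimates below are as $t\to\infty$, uniformly over the data and over accepted pairs.

Take two accepted pairs $(\mu_\pm,Q_\pm)$ with $u=\mu_+-\mu_--2r>0$. We must show that $u\le(K+o(1))\kappa$. Write $s_+=s_+(\mu_+,Q_+)$, $s_-=s_-(\mu_-,Q_-)$ and $F_\pm=F_{Q_\pm}$.

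For large $t$, (13) gives $d(Q_+,Q_-)\le2\kappa$. By Lemma 6,
$$u,\ s_+,\ s_-=O(\kappa).$$
Since $t^{-1/2}=o(\kappa)$, each of the two pairs falls under one of two alternatives:

* If $s_\pm<t^{-1/2}$, then $s_\pm=o(\kappa)$.
* If $s_\pm\ge t^{-1/2}$, then (14) gives $d(\hat Q_t,Q_\pm)^2=O(\kappa t^{-1/2})$, so $d(\hat Q_t,Q_\pm)=o(\kappa)$.

Translate the data and the laws so that $\mu_-=-r$. Put $N_+=Q_+^{[u]}$. Then $s_-=s(Q_-)$, $s_+=s(N_+)$, and $(r,N_+)$ is feasible.

**Case 1: both scales are at least $t^{-1/2}$.** Then $d(Q_+,Q_-)=o(\kappa)$, so $u=o(\kappa)$ by Lemma 6.

**Case 2: both scales are below $t^{-1/2}$.** Since $Q_+\chi=\int\chi(z+u)\,dN_+(z)$, formula (9) gives
$$Q_+\chi-Q_-\chi=(1-2\varepsilon)u+o(\kappa).$$
Fix $\zeta\in(0,b/4)$. For large $t$ we have $u\le\zeta$. Applying (10) to $N_+$ and $Q_-$ then gives $|F_+(z)-F_-(z)|=o(\kappa)$, uniformly on $2\zeta\le|z|\le b/2$. On $|z|<2\zeta$ the difference is at most $2\kappa$. By (7),
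$$|Q_+\chi-Q_-\chi|\le8\zeta\|\chi'\|_\infty\,\kappa+o(\kappa).$$
Since $\zeta$ is arbitrary, $u=o(\kappa)$.

**Case 3: exactly one scale is below $t^{-1/2}$.** The construction is symmetric under reflection, so assume $s_-<t^{-1/2}\le s_+$. Fix $a\in(0,1)$ and put $f(z)=g_a(z-u)$. By (6),
$$Q_+f=N_+g_a\ge Q^\circ g_a.$$
By (9) and (5),
$$Q_-f=Q^\circ g_a-u/c+o(\kappa).$$
Subtract and use (7). Then use $d(\hat Q_t,Q_+)=o(\kappa)$, the band (13) for $Q_-$, and $g_a'\ge0$:
$$\begin{aligned}\frac uc&\le\int g_a'(z)\,\big(F_-(z+u)-F_+(z+u)\big)\,dz+o(\kappa)\\&\le\kappa\int g_a'(z)\sqrt{2F_-(z+u)\big(1-F_-(z+u)\big)}\,dz+o(\kappa).\end{aligned}$$

The function $F_{Q^\circ}$ equals $\varepsilon$ on $(-b,0)$ and $1-\varepsilon$ on $(0,b)$. By (10), the square root therefore tends to $\sqrt{2\varepsilon(1-\varepsilon)}$, uniformly on compact subsets of $(-b,0)\cup(0,b)$. The square root is at most 1 everywhere. Also $g_a'$ is bounded, is supported in $[-b,b]$, and has integral $1+a$. Hence
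$$u\le(1+a)K\kappa+o(\kappa).$$

Since $a>0$ can be taken arbitrarily small, the three cases give deterministic numbers $w_t=2r+(K+o(1))\kappa_t$ such that $\operatorname{diam}C_t\le w_t$ for all data and all large $t$.

### Measurability

It remains to enclose $C_t$ in a Borel measurable interval of length $w_t$. Feasibility and acceptance are Borel conditions on $(X_1,\dots,X_t,\mu,P,Q)$, where the space of laws carries the weak topology. So, for rational $q$, the sets
$$\{\sup C_t>q\}\qquad\text{and}\qquad\{\inf C_t+w_t<q\}$$
are disjoint analytic subsets of $\mathbb R^t$. By Lusin's separation theorem, some Borel set $E_q$ contains the first and is disjoint from the second.

Let $U_t=\sup\{q:(X_1,\dots,X_t)\in E_q\}$, reset to 0 if it is infinite. When $C_t$ is nonempty, $\sup C_t\le U_t\le\inf C_t+w_t$. Thus $\mathrm{CI}_t=[U_t-w_t,U_t]$ contains $C_t$. At the finitely many initial times, report $\mathbb R$. ∎

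## 6. Proof of Theorem 2(b)

Under $Q^\circ$, the interval contains both $r$ and $-r$ with probability at least $1-2\alpha>\delta$. Hence $w_t\ge2r$ for all $t$.

For the second-order term we perturb $Q^\circ$. We then use a change of measure over disjoint epochs, in the style of Farrell [14].

**The perturbation.** For small $\Delta>0$ and $\beta$ near $b$, let
$$Q_\Delta=(\varepsilon+\Delta)\delta_b+\Big(1-\frac\Delta{1-\varepsilon}\Big)\big(\varepsilon\delta_{-b}+(1-2\varepsilon)\delta_0\big),$$
$$P_{\Delta,\beta}=(1-2\varepsilon-\Delta)\delta_0+(\varepsilon+\Delta)\delta_b+\varepsilon\delta_\beta .$$
The first two terms of $P_{\Delta,\beta}$ have total mass $1-\varepsilon$ and are dominated by $Q_\Delta$. Therefore $\mathrm{TV}(P_{\Delta,\beta},Q_\Delta)\le\varepsilon$.

The $p$-th absolute central moment of $P_{\Delta,\beta}$ is smooth near $(\Delta,\beta)=(0,b)$. At that point it equals 1, and its derivative in $\beta$ is
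$$p\,\varepsilon(1-2\varepsilon)\big((b-r)^{p-1}+r^{p-1}\big)>0.$$
By the implicit function theorem there is a smooth $\beta(\Delta)$, with $\beta(0)=b$, that keeps the moment equal to 1. Let $\mu_\Delta$ be the resulting mean. Then $(\mu_\Delta,Q_\Delta)$ is feasible. The equality case of (4) reads
$$(1-2\varepsilon-\Delta)\,\omega(r-\mu_\Delta)+(\varepsilon+\Delta)\,\omega(b+r-\mu_\Delta)+\varepsilon\,\omega(\beta(\Delta)+r-\mu_\Delta)=2\varepsilon .$$
Differentiating at $\Delta=0$ and using (5) gives
$$\mu_\Delta=r+c\Delta+O(\Delta^2).\tag{15}$$

The likelihood ratio $dQ_\Delta/dQ^\circ$ depends only on whether $X=b$. It is the likelihood ratio of $\mathrm{Bernoulli}(\varepsilon+\Delta)$ against $\mathrm{Bernoulli}(\varepsilon)$. Hence
$$\mathrm{KL}(Q_\Delta\|Q^\circ)=\frac{(1+o(1))\Delta^2}{2\varepsilon(1-\varepsilon)},\qquad \operatorname{Var}_{Q_\Delta}\Big(\log\frac{dQ_\Delta}{dQ^\circ}\Big)=O(\Delta^2).\tag{16}$$

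**The contradiction.** Suppose $\limsup_t(w_t-2r)/\kappa_t<\xi K$ for some $\xi\in(0,1)$. Put
$$n_k=k!,\qquad \Delta_k=\xi\sqrt{2\varepsilon(1-\varepsilon)}\,\kappa_{n_k},\qquad T=\inf\{t:-r\notin \mathrm{CI}_t\}.$$
Write $\mathbb P_k$ and $\mathbb P_\circ$ for i.i.d. sampling from $Q_{\Delta_k}$ and $Q^\circ$. Coverage gives $\mathbb P_\circ(T<\infty)\le\alpha$.

By (15), $\mu_{\Delta_k}+r>w_{n_k}$ for large $k$. An interval of length at most $w_{n_k}$ that contains $\mu_{\Delta_k}$ must then miss $-r$. Therefore
$$\mathbb P_k(T\le n_k)\ge1-\alpha-\delta.$$

Since $\log\log n_k\sim\log k$, formula (16) gives
$$n_k\,\mathrm{KL}(Q_{\Delta_k}\|Q^\circ)=(\xi^2+o(1))\log k.$$
The divergence of the first $n_{k-1}=n_k/k$ observations thus tends to 0. By Pinsker's inequality,
$$\mathbb P_k(T\le n_{k-1})\le\alpha+o(1).$$

Under $\mathbb P_k$, the log-likelihood ratio of the first $n_k$ observations has mean $(\xi^2+o(1))\log k$ and variance $O(\log k)$. By Chebyshev's inequality, the likelihood ratio is at most $k$ with $\mathbb P_k$-probability $1-o(1)$. Changing measure on this event gives
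$$\mathbb P_\circ(n_{k-1}<T\le n_k)\ge\frac{1-2\alpha-\delta-o(1)}k .$$
The events on the left are disjoint, but the right sides have a divergent sum. This contradiction proves the theorem. ∎
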